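\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\title{Mermin-Ho relations with few mean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The su($N$) Mermin-Ho relation gives the vorticity of an $N$-component superfluid through $N^2-1$ mean fields, with coefficients linear in these fields. We show that no field can be omitted as long as the coefficients are linear. If they are polynomials of degree $k$, the least possible number of fields is of order $N+N^2/k$, uniformly in $N$ and $k$. In particular, there is an exact polynomial relation with $O(N)$ fields and degree $O(N)$ that holds for every texture, and both orders are optimal. When $N\to\infty$ and then $k\to\infty$, our upper and lower bounds differ by a factor of two. We also give closed forms of degree two and three.
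\end{abstract}

\maketitle

\section{Introduction}
The superflow of a coreless vortex rotates although the density vanishes nowhere. Mermin and Ho~\cite{MerminHo} found that in superfluid $^3$He this rotation is fixed by the texture of the $\bm l$ vector,
\begin{align}
\nabla\times\bm v=\frac{\hbar}{2M}\sum_{a,b,c}\epsilon_{abc}\,l_a\,\nabla l_b\times\nabla l_c ,
\end{align}
where $M$ is the mass of a pair. A fully polarized spin-$F$ Bose-Einstein condensate obeys a relation of the same form~\cite{Lamacraft,Kudo}.

A condensate of arbitrary polarization is described by a unit vector $\xi\in\C^N$ with $N=2F+1$. Its velocity is $\bm v=(\hbar/M)\operatorname{Im}\xi^\dagger\nabla\xi$, where $M$ is now the atomic mass. Extending the spin-1 result of Ref.~\cite{YukawaUeda}, Yukawa~\cite{Yukawa} obtained
\begin{align}
\nabla\times\bm v=\frac{\hbar}{8M}\sum_{a,b,c=1}^{N^2-1}C_{abc}\,\lambda_a\,\nabla\lambda_b\times\nabla\lambda_c .\label{eq:suN}
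\end{align}
Here $\lambda_a=\xi^\dagger\Lambda_a\xi$, and the su($N$) generators satisfy $\Tr\Lambda_a\Lambda_b=2\delta_{ab}$ and $[\Lambda_a,\Lambda_b]=i\sum_cC_{abc}\Lambda_c$. In band theory the same expression gives the Berry curvature in terms of a generalized Bloch vector or a projector~\cite{Pozo,Graf,Kemp,Mitscherling}. It involves $N^2-1$ fields, whereas the local state has only $2N-2$ parameters.

Quantum tomography suggests that far fewer fields should suffice. Heinosaari, Mazzarella, and Wolf~\cite{HMW} showed that $4N-5$ expectation values identify every pure state, and Alexeev \textit{et al.}~\cite{Alexeev} reconstructed a state from $O(N)$ measurements attached to an expander graph. These reconstructions select nonvanishing amplitudes and divide by them, so they do not give one polynomial identity valid for all textures. Balan~\cite{Balan} proposed polynomial reconstruction through higher tensor powers and counted the equations and unknowns. We know of no earlier result that determines how many fields a formula of given degree needs.

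Here we determine this number for the vorticity, up to an absolute constant, for every $N$ and every degree. Equation~(\ref{eq:suN}) turns out to be one end of a family of exact relations whose other end uses only $O(N)$ fields.

\section{Mean fields and polynomial relations}
Put $\bm\omega=(M/\hbar)\nabla\times\bm v$ and $P=\xi\xi^\dagger$. From $(\nabla P)\xi=(1-P)\nabla\xi$ and $(\nabla\xi^\dagger)\xi=-\xi^\dagger\nabla\xi$ we have
\begin{align}
\bm\omega=-i\sum_n\nabla\xi_n^*\times\nabla\xi_n=-i\Tr(P\,\nabla P\times\nabla P).\label{eq:proj}
\end{align}
Inserting $P=1/N+\frac12\sum_a\lambda_a\Lambda_a$ gives Eq.~(\ref{eq:suN}).

Let $A_1,\dots,A_m$ be arbitrary Hermitian matrices, with mean fields $f_a=\xi^\dagger A_a\xi$. A \emph{Mermin-Ho relation of degree $k$} is an identity
\begin{align}
\bm\omega=\sum_{a,b=1}^m c_{ab}(f_1,\dots,f_m)\,\nabla f_a\times\nabla f_b\label{eq:def}
\end{align}
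that holds for every smooth texture $\xi(\bm r)$, where the $c_{ab}=-c_{ba}$ are real polynomials of degree at most $k$. We write $m(N,k)$ for the least $m$ for which such a relation exists. Equation~(\ref{eq:suN}) says that $m(N,1)\le N^2-1$.

It is convenient to work with spaces of functions of $\xi$. Let $\cP$ be the complex span of all $\xi_n^*\xi_{n'}$, and let $\cL$ be the span of $1,f_1,\dots,f_m$. Every subspace of $\cP$ that contains $1$ and is closed under complex conjugation is such an $\cL$, with $m=\dim\cL-1$. A product of spaces denotes the span of the products of their elements. A relation of degree $k$ then exists if and only if
\begin{align}
\bm\omega\in\cL^k\,\nabla\cL\times\nabla\cL ,
\end{align}
because complex coefficients can be replaced by their real parts. In this notation Eq.~(\ref{eq:proj}) gives $\bm\omega\in\cP\,\nabla\cP\times\nabla\cP$.

\section{Reduced Mermin-Ho relations}
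Define
\begin{align}
\mu=\frac{N(N+k)}{k+1}=N+\frac{N(N-1)}{k+1}.
\end{align}
Our main result is that, for all $N\ge2$ and $k\ge1$,
\begin{align}
\mu-1\le m(N,k)\le7000\,\mu .\label{eq:main}
\end{align}
The upper bound needs no special observables: if $m\ge7000\mu$, Lebesgue-almost every choice of $A_1,\dots,A_m$ admits a relation of degree $k$.

At the two ends of the range we have
\begin{align}
m(N,1)&=N^2-1,\label{eq:rigid}\\
m(N,12N)&\le287N.\label{eq:linear}
\end{align}
By the lower bound in Eq.~(\ref{eq:main}), every relation needs at least of order $N$ fields, and a relation with $O(N)$ fields needs a degree at least of order $N$. For fixed degree we obtain a much better constant. For every positive integer $s$,
\begin{align}
\limsup_{N\to\infty}\frac{m(N,k)}{N^2}\le\frac1s\quad\text{if }k\ge2s+6\lceil\sqrt s\,\rceil+3.\label{eq:two}
\end{align}
Thus, as $N\to\infty$, the fraction of the su($N$) fields that must be kept lies between $1/(k+1)$ and $2/k+O(k^{-3/2})$.

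The lower bound in Eq.~(\ref{eq:main}) is proved in Appendix~\ref{app:lower}, and Eqs.~(\ref{eq:rigid}) and (\ref{eq:two}) are proved in Appendices~\ref{app:rigid} and \ref{app:two}. We now prove the upper bound in Eq.~(\ref{eq:main}) and Eq.~(\ref{eq:linear}).

Fix an integer $s$ with $1\le s\le N$. Divide $\xi$ into $g=\lceil N/s\rceil$ blocks of length $s$, padding the last block with zeros, and associate with block $\alpha$ the polynomial
\begin{align}
\phi_\alpha(t)=\sum_{j=0}^{s-1}\xi_{\alpha j}t^j .
\end{align}
Appendix~\ref{app:graph} provides a graph on the sites $t=1,\dots,7s$, with at most $140s$ edges, that has two properties.

(G1) Any two disjoint sets of $s$ sites are joined by an edge.

(G2) Every set $S$ of $5s$ sites contains a set $S'$ with $|S'|>4s$ such that each $U\subset S'$ with $|U|<s$ has at least $|U|$ neighbors in $S'\setminus U$.

As fields we take the real and imaginary parts of
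\begin{align}
\phi_\alpha(t)^*\phi_\beta(t'),\quad t=t'\text{ or $t$ adjacent to }t'.\label{eq:fields}
\end{align}
The set (\ref{eq:fields}) is closed under conjugation, so at most $(7s+280s)g^2=287sg^2$ of these fields are independent. For a single block they are measurements of the type used in Ref.~\cite{Alexeev}. The new point is that they generate all polynomials of a sufficiently high degree, without any division:
\begin{align}
\cP^{6s}=\cL^{6s}.\label{eq:gen}
\end{align}

To see this, consider a monomial with $6s$ plain factors $\xi_{\alpha j}$ and $6s$ conjugated factors $\xi_{\alpha j}^*$. By Lagrange interpolation, any linear form in block $\alpha$ is a linear combination of the values of $\phi_\alpha$ at any $s$ prescribed sites. We may therefore move a factor into any set of at least $s$ sites, at the price of replacing the monomial by a linear combination of monomials. Each resulting term is then treated separately.

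First move the conjugated factors, one at a time, to distinct sites. Next move $5s$ plain factors to distinct sites among the $6s$ sites just occupied. More than $s$ sites are available at every step. Let $S$ be the set of the $5s$ doubly occupied sites, and choose $S'\subset S$ by (G2). Finally move the remaining $s$ plain factors to distinct sites of $S'$, and move the $s$ conjugated factors outside $S$ to distinct sites of $S'$.

It remains to group the factors into pairs of the form (\ref{eq:fields}). On $S\setminus S'$ we pair the two factors on each site. On $S'$ there are $|S'|+s$ factors of each kind, and each site carries one or two of each kind. Suppose that they cannot be paired. By Hall's marriage theorem~\cite{Hall}, there are then a set $\mathcal X$ of plain factors and a set $\mathcal Y$ of conjugated factors, with no allowed pair between them, such that
\begin{align}
|\mathcal X|+|\mathcal Y|>|S'|+s .\label{eq:hall}
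\end{align}
Their sets of sites, $U$ and $U'$, are disjoint and are not joined by an edge. By (G1) one of them has fewer than $s$ elements, and by symmetry we may assume it is $U$. Then (G2) gives $|U'|\le|S'|-2|U|$, so that
\begin{align}
|\mathcal X|+|\mathcal Y|\le2|U|+|U'|+s\le|S'|+s .
\end{align}
This contradicts Eq.~(\ref{eq:hall}) and proves Eq.~(\ref{eq:gen}).

Since $1\in\cP$, Eq.~(\ref{eq:gen}) gives $\cP\subset\cL^{6s}$, and hence $\nabla\cP\subset\cL^{6s-1}\nabla\cL$. We insert this twice into Eq.~(\ref{eq:proj}). The resulting coefficients lie in $\cP\cL^{12s-2}\subset\cP^{12s}=\cL^{12s}$. Therefore
\begin{align}
m(N,12s)\le287\,s\lceil N/s\rceil^2 .\label{eq:upper}
\end{align}
The choice $s=N$ gives Eq.~(\ref{eq:linear}), and with it the upper bound in Eq.~(\ref{eq:main}) for $k\ge12N$. For $12\le k<12N$ take $s=\lfloor k/12\rfloor\ge(k+1)/24$. Then
\begin{align}
s\lceil N/s\rceil^2\le N^2/s+3N\le24\mu ,
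\end{align}
and $287\cdot24<7000$. For $k<12$, Eq.~(\ref{eq:suN}) suffices because $N^2\le12\mu$.

The proof of Eq.~(\ref{eq:gen}) did not use the normalization of $\xi$. It shows that the products of $6s$ forms $\xi^\dagger A_a\xi$ span all polynomials of bidegree $(6s,6s)$ in $(\xi,\xi^*)$. Hence a certain minor, which is a polynomial in the entries of the $A_a$, is not identically zero. The spanning property therefore holds for almost every choice of $m\ge287sg^2$ observables. For $k<12$, almost every choice of $m\ge N^2$ observables spans $\cP$. This proves the statement following Eq.~(\ref{eq:main}).

\section{Closed forms of low degree}
The bound (\ref{eq:upper}) falls below $N^2-1$ only when $N$ is in the hundreds. The following two relations, verified in Appendix~\ref{app:closed}, reduce the number of fields for every $N\ge3$.

For spin 1, let $Z=3F_z^2-2=\operatorname{diag}(1,-2,1)$ and $Q=P-\frac13\Tr(Z^{-1}P)Z$. The matrix $Q$ depends only on the seven fields whose generators are orthogonal to $Z$, namely the magnetization and the four quadrupole moments other than the axial one. With $\tau=\Tr(QZ^{-1}Q)$ we have the relation of degree two
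\begin{align}
\bm\omega={}&-i\Tr[(Q+\tau Z)\nabla Q\times\nabla Q]\nonumber\\
&-i\nabla\tau\times\Tr([Q,Z]\nabla Q).\label{eq:spin1}
\end{align}
Six fields never suffice. Thus $m(3,1)=8$ and $m(3,k)=7$ for all $k\ge2$.

For even $N$, let $J$ be a real antisymmetric matrix with $J^2=-1$, and put $\tilde\xi=J\xi^*$ and $\Gamma=\xi\xi^\dagger-\tilde\xi\tilde\xi^\dagger$. Then
\begin{align}
\bm\omega=-\frac i2\Tr\Big[\Gamma\,\nabla\Gamma\times\big(1-\tfrac34\Gamma^2\big)\nabla\Gamma\Big].\label{eq:sp}
\end{align}
This formula makes explicit the classical fact that the pure states form a coadjoint orbit of the compact symplectic group. It has degree three and uses $N(N+1)/2$ fields. For odd $N$ we append a zero component, and $(N^2+3N-2)/2$ fields suffice. This is 19 instead of 24 for spin 2, and 34 instead of 48 for spin 3.

\section{Conclusion}
We have shown that the number of mean fields needed in a polynomial Mermin-Ho relation of degree $k$ is of order $N+N^2/k$. The su($N$) relation is optimal at degree one, while degree $O(N)$ brings the number of fields down to $O(N)$. All these relations are exact and free of denominators, so they hold for arbitrary polarization.

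We have not optimized the constant in Eq.~(\ref{eq:main}). Closing the asymptotic factor of two between its lower bound and Eq.~(\ref{eq:two}) remains open.

\appendix

\section{\label{app:lower}Proof of the lower bound in Eq.~(\ref{eq:main})}
Let $u$ and $w$ be orthogonal to a unit vector $\xi$, and normalize $\xi+xu+yw$ to obtain a texture. At the origin $\omega_z=-i(u^\dagger w-w^\dagger u)$ and $\partial_xf_a=u^\dagger A_a\xi+\xi^\dagger A_au$, and similarly for $\partial_yf_a$. The part of Eq.~(\ref{eq:def}) that is antilinear in $u$ and linear in $w$ is
\begin{align}
u^\dagger w=2i\sum_{a,b}c_{ab}\,(u^\dagger A_a\xi)(\xi^\dagger A_bw).
\end{align}
Writing $\xi=\psi/|\psi|$ and clearing denominators gives
\begin{align}
(\psi^\dagger\psi)^{k+1}u^\dagger w=2i\sum_{a,b}\tilde c_{ab}\,(u^\dagger A_a\psi)(\psi^\dagger A_bw),\label{eq:hom}
\end{align}
where $\tilde c_{ab}$ has bidegree $(k,k)$ in $(\psi,\psi^*)$.

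The orthogonality conditions are satisfied by $w=\Omega\psi^*$ and $u^*=\Omega'\psi$ for arbitrary antisymmetric matrices $\Omega$ and $\Omega'$. After this substitution Eq.~(\ref{eq:hom}) is a polynomial identity in $\psi$ and $\psi^*$. It remains true when these are replaced by independent vectors $p$ and $q$. For $q\ne0$ the vectors $\Omega q$ are all the solutions of $q^Tw=0$, and likewise for $\Omega'p$. Hence, for fixed $p$ and $r$ with $r^Tp=0$, there are forms $h_b(q)$ of degree $k$ such that
\begin{align}
(p^Tq)^{k+1}r^Tw-\sum_{b=1}^mh_b(q)\,q^TA_bw
\end{align}
vanishes whenever $q^Tw=0$. Since $q^Tw$ is irreducible for $N\ge2$, it divides this polynomial.

Put $A_0=1$. Let $W$ be the space of polynomials of bidegree $(k+1,1)$ in $(q,w)$. Let $I\subset W$ be spanned by the products $h(q)\,q^TA_bw$, where $0\le b\le m$ and $h$ is a form of degree $k$. We have shown that $(p^Tq)^{k+1}r^Tw\in I$ whenever $r^Tp=0$.

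This forces $I=W$. Indeed, let $\chi$ be a linear functional on $W$ that vanishes on $I$, and define
\begin{align}
\theta_n(p)=\chi\big[(p^Tq)^{k+1}w_n\big].
\end{align}
Then $r^T\theta(p)=0$ whenever $r^Tp=0$, so $p_n\theta_{n'}=p_{n'}\theta_n$. It follows that $\theta(p)=\eta(p)\,p$ for a form $\eta$ of degree $k$. Taking the divergence and using Euler's identity, we find
\begin{align}
(N+k)\,\eta(p)=(k+1)\,\chi\big[(p^Tq)^kq^Tw\big]=0 .
\end{align}
Thus $\theta=0$. The polynomials $(p^Tq)^{k+1}w_n$ span $W$, so $\chi=0$.

Comparing dimensions now gives
\begin{align}
(m+1)\binom{N+k-1}{k}\ge N\binom{N+k}{k+1},
\end{align}
which is $m+1\ge\mu$.

\section{\label{app:rigid}Proof of Eq.~(\ref{eq:rigid})}
Suppose that Eq.~(\ref{eq:def}) holds with $k=1$ and $m<N^2-1$. There is then a traceless Hermitian $Z\ne0$ with $\Tr(A_aZ)=0$ for all $a$. Let $e_j$ be an orthonormal eigenbasis of $Z$, with eigenvalues $z_j$, and put
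\begin{gather}
E_j=e_je_j^\dagger,\qquad X_{jl}=e_je_l^\dagger+e_le_j^\dagger,\nonumber\\
Y_{jl}=-ie_je_l^\dagger+ie_le_j^\dagger .
\end{gather}
On the affine space of Hermitian matrices $H$ of unit trace, set $f_a=\Tr(A_aH)$ and consider the two-forms
\begin{align}
\gamma=\sum_{a,b}c_{ab}\,df_a\wedge df_b,\quad\gamma_0=-i\Tr(H\,dH\wedge dH).
\end{align}
They have the same restriction to the manifold of pure states. Their coefficients are affine, so the three-form $\Sigma=d\gamma-d\gamma_0$ is constant.

The pure states in the span of $e_j$ and $e_l$ bound a Bloch ball. By Stokes' theorem the integral of $\Sigma$ over this ball vanishes, and so
\begin{align}
\Sigma(E_j-E_l,X_{jl},Y_{jl})=0 .\label{eq:stokes}
\end{align}
For distinct $j,l,n$ define $\sigma_{jln}=\Sigma(E_j-E_n,X_{jl},Y_{jl})$. Equation~(\ref{eq:stokes}) and $Y_{lj}=-Y_{jl}$ give $\sigma_{jln}=-\sigma_{ljn}$.

The form $\Sigma$ also vanishes on any three vectors tangent to the pure states at one point. At $\xi=(e_j\pm e_n)/\sqrt2$, three such vectors are $E_j-E_n$, $X_{jl}\pm X_{nl}$, and $Y_{jl}\pm Y_{nl}$. Adding the equations for the two signs gives $\sigma_{jln}=\sigma_{nlj}$. The two symmetries imply that $\sigma$ changes sign under a cyclic shift of its indices. Three shifts give $\sigma=0$.

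Together with Eq.~(\ref{eq:stokes}), this shows that $\Sigma(D,X_{jl},Y_{jl})=0$ for every traceless diagonal $D$. Take $D=Z$. Since $df_a(Z)=0$, the form $d\gamma$ does not contribute, and
\begin{align}
0&=d\gamma_0(Z,X_{jl},Y_{jl})\nonumber\\
&=-3i\Tr(Z[X_{jl},Y_{jl}])=6(z_j-z_l).
\end{align}
All eigenvalues of the traceless matrix $Z$ are therefore equal, so $Z=0$, a contradiction. Hence $m(N,1)\ge N^2-1$, and Eq.~(\ref{eq:suN}) gives equality.

\section{\label{app:two}Proof of Eq.~(\ref{eq:two})}
We multiply Eq.~(\ref{eq:proj}) by a power of $\xi^\dagger\xi=1$ and rewrite each entry of $P$ along short chains of these extra factors.

Put $\ell=\lceil\sqrt s\,\rceil$, $K=2s+2\ell$, and $R=2\ell$. A \emph{chain} is a sequence $\pi=(0,i_1,\dots,i_r,0)$ with $0\le r\le R$ and distinct $i_1,\dots,i_r\in\{1,\dots,K\}$. Its \emph{steps} are the $r+1$ pairs of consecutive entries.

\emph{Step 1: contractions along chains.} Let $X_0,\dots,X_K$ and $Y_0,\dots,Y_K$ be copies of $\C^s$. Fix linear forms $w_0,\dots,w_K$ on $Y_0$, any $s$ of which are independent. Let $v_{ij}$, for $1\le j\le K$, be linear forms on $X_i$. A chain acts on a tensor $\Xi\in Y_0\otimes\bigotimes_iX_i$ by contraction with $v_{ij}$ for each step $(i,j)$ with $j\ne0$, and with $w_i$ for its last step $(i,0)$. We claim that the $v_{ij}$ can be chosen so that only $\Xi=0$ is annihilated by all chains. The method, which splits one tensor factor at a time and then appeals to genericity, is borrowed from work on the quantum Lov\'asz local lemma~\cite{He}.

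Let $\cT$ be a tree rooted at $0$ with vertices in $\{0,\dots,K\}$. Call an index \emph{inner} if it has children in $\cT$. A chain \emph{respects} $\cT$ if, for each of its steps $(i,j)$ with $i$ inner and $j\ne0$, the index $j$ is a child of $i$. Such a chain acts on
\begin{align}
Y_0\otimes\bigotimes_{i\text{ not inner}}X_i
\end{align}
as above, except that the forms $v_{ij}$ with $i$ inner are omitted. Call $\cT$ \emph{good} if, for some choice of the remaining $v_{ij}$, the chains respecting $\cT$ have no common kernel. This is a full-rank condition, so it then holds for all choices outside a proper algebraic subset. The claim is that the tree consisting of the root alone is good.

A tree with at least $s$ vertices and height at most $R$ is good. Indeed, the chain that descends to a vertex $i$ and then returns to $0$ applies only $w_i$, and any $s$ of these forms are a basis.

Next let $i$ be a leaf of $\cT$, let $c$ be $1$ or $2$, and suppose that at least $cs$ indices lie outside $\cT$. We show that $\cT$ is good if every tree obtained by giving $c$ children to $i$ is good. Choose disjoint sets $J_1,\dots,J_s$ of $c$ outside indices, and let $\cT_a$ be the tree in which $i$ has the children $J_a$. Choose the forms on the factors other than $X_i$ so that they work for all $\cT_a$ at once. For $j\in J_a$ let $v_{ij}$ be the $a$th coordinate on $X_i$, and choose the other $v_{ij}$ arbitrarily.

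Suppose that $\Xi$ is annihilated by the chains respecting $\cT$, and let $\Xi_a$ be its $a$th component in $X_i$. A chain respecting $\cT_a$ also respects $\cT$. If it has a step $(i,j)$ with $j\ne0$, then $j\in J_a$, and its action on $\Xi_a$ equals its action on $\Xi$. Otherwise its action on $\Xi_a$ is the $a$th component of its action on $\Xi$. In both cases the result is zero. Hence every $\Xi_a$ vanishes, and $\cT$ is good.

Now grow a tree from the root. First give two children to a leaf, $\ell-1$ times. This produces $\ell$ leaves and $2\ell-1$ vertices. Then extend the $\ell$ branches in turn by one child until there are at least $s$ vertices. This takes at most $\ell$ rounds, so the final height is less than $R$. More than $2s$ indices are outside the tree before each move of the first kind, and more than $s$ before each move of the second kind. Backward induction over the moves proves the claim.

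\emph{Step 2: the same observables on every step.} Define maps $\Phi_{ij}:X_i\otimes Y_j\to\C^s$ by $\Phi_{ij}=v_{ij}\otimes1$ for $j\ne0$ and $\Phi_{i0}=1\otimes w_i$. Let a chain act on $\bigotimes_i(X_i\otimes Y_i)$ by applying $\Phi_{ij}$ for each step $(i,j)$. By Step 1 the chains have no common kernel, because $Y_1,\dots,Y_K$ are not contracted.

Choose a matrix polynomial $\Phi(t,t')$, of degree at most $K$ in each variable, with $\Phi(i,j)=\Phi_{ij}$. For an integer $n\ge1$ put $d=sn$, and identify $\C^d$ with the $\C^s$-valued polynomials of degree less than $n$. Multiplication by $\Phi(t,t')$ defines a single linear map
\begin{align}
\hat\Phi:\C^d\otimes\C^d\to\C^h,\qquad h=s(n+K)^2 .
\end{align}
Let the chains act on $(\C^d)^{\otimes(2K+2)}$ by applying $\hat\Phi$ at every step. They again have no common kernel. Indeed, a tensor in this space is a vector polynomial $\Xi(t_0,t_0',\dots,t_K,t_K')$, and a chain multiplies it by the tensor product of the $\Phi(t_i,t_j')$ over its steps. These matrices have no common kernel at the point $t_i=t_i'=i$, and hence none in a neighborhood of it. If all chains annihilate $\Xi$, then $\Xi$ vanishes on an open set and is zero.

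The components of $\hat\Phi$ are bilinear forms $y^TA_ax$, with $d\times d$ matrices $A_1,\dots,A_h$. The absence of a common kernel is the nonvanishing of a minor that is polynomial in their entries. A polynomial that vanishes on all Hermitian tuples vanishes on all complex tuples. We may therefore choose the $A_a$ Hermitian.

By transposition, every multilinear form in $x_0,y_0,\dots,x_K,y_K\in\C^d$ is a linear combination of products
\begin{align}
\prod_{\text{steps }(i,j)\text{ of }\pi}y_j^TA_{a_{ij}}x_i\ \prod_{i\notin\pi}y_i^TB_ix_i ,\label{eq:chain}
\end{align}
where $\pi$ is a chain and the $B_i$ are arbitrary matrices.

\emph{Step 3: the vorticity.} Divide $\xi$ into $g=\lceil N/d\rceil$ blocks $\xi_\alpha\in\C^d$, padding with zeros. Let $\cD$ be the span of all $\xi_\alpha^\dagger B\xi_\alpha$, and let $\cL$ be spanned by $\cD$ and all $\xi_\alpha^\dagger A_a\xi_\beta$. Then $1\in\cD\subset\cL$, the space $\cL$ is closed under conjugation, and $\dim\cL\le gd^2+g^2h$.

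In Eq.~(\ref{eq:chain}) substitute $(x_0,y_0)=(\xi_\beta,\xi_\alpha^*)$ and $(x_i,y_i)=(\xi_{\alpha_i},\xi_{\alpha_i}^*)$, with arbitrary block labels. Since a chain visits at most $R$ nonzero indices,
\begin{align}
\cD^K\cP\subset\cD^{K-R}\cL^{R+1}.\label{eq:red0}
\end{align}
The product rule gives $\cD^K\nabla\cP\subset\nabla(\cD^K\cP)+\cD^{K-1}\cP\,\nabla\cD$. We multiply by $\cD$ and apply Eq.~(\ref{eq:red0}) to both terms, obtaining
\begin{align}
\cD^{K+1}\nabla\cP\subset\cD^{K-R}\cL^{R+1}\nabla\cL .\label{eq:red1}
\end{align}
Using $1\in\cD$, then Eq.~(\ref{eq:red1}) twice, and finally Eq.~(\ref{eq:red0}), we find
\begin{align}
\bm\omega&\in\cD^{K+2R+2}\,\cP\,\nabla\cP\times\nabla\cP\nonumber\\
&\subset\cD^K\cP\,\cL^{2R+2}\,\nabla\cL\times\nabla\cL\nonumber\\
&\subset\cL^{K+2R+3}\,\nabla\cL\times\nabla\cL .
\end{align}
The degree is $K+2R+3=2s+6\ell+3$, independently of $n$ and $N$. As $N\to\infty$, the ratio $(gd^2+g^2h)/N^2$ tends to $h/d^2=(1+K/n)^2/s$. Letting $n\to\infty$ proves Eq.~(\ref{eq:two}).

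\section{\label{app:graph}Proof of (G1) and (G2)}
Both arguments are standard in the theory of expanders~\cite{Krivelevich}.

Draw $140s$ ordered pairs of sites independently and uniformly, and use them as edges, discarding loops and repetitions. Two given disjoint sets of $s$ sites remain unjoined with probability $(1-2/49)^{140s}<300^{-s}$. The number of ordered pairs of such sets is
\begin{align}
\frac{(7s)!}{s!\,s!\,(5s)!}\le\Big(\frac{7^7}{5^5}\Big)^s<264^s .
\end{align}
Thus (G1) holds with positive probability.

To deduce (G2), write $\partial V$ for the set of neighbors of $V$ in $S\setminus V$. Let $U_0\subset S$ be a largest set, possibly empty, with $|U_0|<s$ and $|\partial U_0|\le|U_0|$. Put $S'=S\setminus U_0$, so that $|S'|>4s$. Suppose that some $U\subset S'$ with $|U|<s$ has fewer than $|U|$ neighbors in $S'\setminus U$. Then $V=U\cup U_0$ satisfies $|\partial V|<|V|<2s$, and the maximality of $U_0$ gives $|V|\ge s$. More than $s$ sites of $S$ lie outside $V\cup\partial V$, and none of them is joined to $V$. This contradicts (G1).

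\section{\label{app:closed}Proof of Eqs.~(\ref{eq:spin1}) and (\ref{eq:sp})}
For spin 1, the linear map $P\mapsto Q$ annihilates $Z$. The entries of $Q$ are therefore combinations of $1$ and the seven fields orthogonal to $Z$. Put $t=\frac13\Tr(Z^{-1}P)$. Since $PZ^{-1}P=3tP$, we have $QZ^{-1}Q=tP+t^2Z$, whose trace is $t$. Thus $\tau=t$ and $P=Q+\tau Z$. Substitution into Eq.~(\ref{eq:proj}), with $[P,Z]=[Q,Z]$, gives Eq.~(\ref{eq:spin1}).

To exclude six fields we follow an argument of Ref.~\cite{HMW}. If $m\le6$, the traceless Hermitian matrices orthogonal to all $A_a$ form a space of dimension at least two. The determinant is an odd function on this space, so it vanishes at some nonzero element. That element has eigenvalues $z,-z,0$ and can be written as $u\xi^\dagger+\xi u^\dagger$ with $0\ne u\perp\xi$. At a point where $\partial_x\xi=u$ and $\partial_y\xi=iu$, all $\partial_xf_a$ vanish while $\omega_z=2|u|^2$. This rules out Eq.~(\ref{eq:def}) for every degree.

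For Eq.~(\ref{eq:sp}), note that $\xi^\dagger\tilde\xi=0$, so $\Gamma^2$ projects onto the span of $\xi$ and $\tilde\xi$. Both sides are independent of the phase of $\xi$. At a given point we may therefore take $\partial_x\xi=a\tilde\xi+u$ and $\partial_y\xi=b\tilde\xi+w$, with $u$ and $w$ orthogonal to $\xi$ and $\tilde\xi$. Then
\begin{align}
(\partial_x\Gamma)\xi=2a\tilde\xi+u,\qquad(\partial_x\Gamma)\tilde\xi=2a^*\xi-Ju^*,
\end{align}
and similarly for $\partial_y\Gamma$. With $G=1-\frac34\Gamma^2$ this gives
\begin{align}
\xi^\dagger(\partial_x\Gamma)G(\partial_y\Gamma)\xi&=a^*b+u^\dagger w,\\
\tilde\xi^\dagger(\partial_x\Gamma)G(\partial_y\Gamma)\tilde\xi&=(a^*b+u^\dagger w)^* .
\end{align}
The $z$ component of the trace in Eq.~(\ref{eq:sp}) is therefore $4i\operatorname{Im}(a^*b+u^\dagger w)=2i\omega_z$, as required. The other components follow in the same way.

Finally, $J^T\Gamma=J^TP+(J^TP)^T$ is symmetric, so $\Gamma$ involves at most $N(N+1)/2$ fields. For odd $N$, append $\xi_{N+1}=0$ and let $J$ pair the last two components. The last two diagonal entries of $J^T\Gamma$ then vanish, which leaves at most $(N+1)(N+2)/2-2=(N^2+3N-2)/2$ fields.

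\end{document}
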